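\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Mata}{A}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NT}{NT}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Vect}{span}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\codim}{codim}
\renewcommand{\epsilon}{\varepsilon}
\def\F{\mathbb{F}}
\def\Fbar{\overline{\mathbb{F}}}
\def\calS{\mathcal{S}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}{Claim}[section]

\title{On irreducible spaces of nilpotent matrices and large affine spaces with constant rank}
\author{Claude}
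\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n\geq 3$, and let $\F$ be a field with at least $n$ elements. We prove that the greatest dimension of an irreducible linear space of nilpotent $n$-by-$n$ matrices over $\F$ is $\binom{n-2}{2}+2$, except for $n=5$, where it is $6$. This gives a sharp stability version of Gerstenhaber's theorem. More generally, over the reals or an algebraically closed field, an irreducible affine space of nonsingular matrices with dimension greater than $\binom{n-2}{2}+2$ is equivalent to a translate of a space of alternating matrices. Over algebraically closed fields, the same method gives a structure theorem for the affine spaces of rectangular matrices with constant rank whose dimension is close to the maximum found by Rubei and de Seguins Pazzis.
\end{abstract}

\section{Introduction}

\subsection{The problem}

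Let $\F$ be a field. We write $\Mat_{n,p}(\F)$ for the space of $n$-by-$p$ matrices, and $\NT_n(\F)$ and $\Mata_n(\F)$ for the subspaces of strictly upper-triangular and of alternating matrices in $\Mat_n(\F)$. Two sets of matrices are \textbf{equivalent} if one is obtained from the other by left and right multiplication with fixed invertible matrices. Our starting point is the following result, due to Rubei \cite{Rubei} over the reals and to de Seguins Pazzis \cite{dSPconstant} in general.

\begin{theo}\label{theo:known}
Let $n\geq p\geq r>0$ and $|\F|>r+1$. The greatest dimension of an affine subspace of $\Mat_{n,p}(\F)$ with constant rank $r$ is $\binom r2+r(n-r)$.
\end{theo}

We define the \textbf{defect} of such a subspace $\calS$ as
$$\delta(\calS):=\binom r2+r(n-r)-\dim\calS=\sum_{i=1}^r(n-i)-\dim\calS .$$
The spaces with defect $0$ are classified in \cite{dSPconstant,dSPbelow}: they are assembled from affine spaces of nonsingular square matrices. For spaces with rank bounded above, structure theorems are known well below the maximal dimension \cite{dSPrevisited}. Our purpose is to obtain such theorems for constant rank.

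The basic case is $n=p=r$. An affine subspace of $\GL_n(\F)$ is equivalent to $I_n+S$, where the linear subspace $S$ has \textbf{trivial spectrum}: no element of $S$ has a nonzero eigenvalue in $\F$. If $\F$ is algebraically closed, this says that $S$ is \textbf{nilpotent}, i.e.\ consists of nilpotent matrices. We call $S$ \textbf{irreducible} if its only invariant subspaces are $\{0\}$ and $\F^n$. We then call the affine space irreducible too; this means that it is not equivalent to a block-triangular space with two square diagonal blocks.

By Gerstenhaber's theorem \cite{Gerstenhaber,Serezhkin}, a nilpotent subspace of $\Mat_n(\F)$ has dimension at most $\binom n2$, with equality only for the conjugates of $\NT_n(\F)$. Smaller nilpotent spaces need not be triangularizable, and irreducible ones exist in every size $n\geq3$. This raises three questions.
\begin{enumerate}[(1)]
\item How large can an irreducible nilpotent subspace of $\Mat_n(\F)$ be?
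\item Which irreducible affine subspaces of $\GL_n(\F)$ have small defect?
\item What is the structure of a constant rank affine space with small defect?
\end{enumerate}

\subsection{Main results}\label{section:results}

Our first result settles question (1).

\begin{theo}\label{theo:nilpotent}
Let $n\geq3$ and $|\F|\geq n$. The greatest dimension of an irreducible nilpotent subspace of $\Mat_n(\F)$ is
$$\binom{n-2}{2}+2\quad\text{if $n\neq5$,}\qquad\text{and}\qquad 6\quad\text{if $n=5$.}$$
\end{theo}

Let us show that these values are attained, over any field. Write $n=k+2\nu$ with $k,\nu\geq1$, let $(e_1,\dots,e_k)$ be the standard basis of $\F^k$, and set $J:=\left[\begin{smallmatrix}0&I_\nu\\-I_\nu&0\end{smallmatrix}\right]$. Consider the space of all matrices
\begin{equation}\label{eq:example}
M=\begin{bmatrix}T&e_kY^TJ\\ Ye_1^T&W\end{bmatrix},\qquad W=\begin{bmatrix}B&C\\0&B^T\end{bmatrix},
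\end{equation}
with $T\in\NT_k(\F)$, $Y\in\F^{2\nu}$, $B\in\NT_\nu(\F)$ and $C\in\Mata_\nu(\F)$. The matrix $JW$ is alternating, and hence so is $J(I-xW)^{-1}=J(J-xJW)^{-1}J$, where $x$ is an indeterminate. Thus $Y^TJ(I-xW)^{-1}Y=0$, and a Schur complement gives $\det(I-xM)=\det(I-xW)\det(I-xT)=1$. So $M$ is nilpotent.

Every nonzero invariant subspace contains $e_1$. This is clear, by varying $T$, unless all its vectors have the form $\lambda e_1+w$ with $w\in\F^{2\nu}$. For $T=0$ and $W=0$ such a vector is mapped to $\lambda Y+(Y^TJw)e_k$. If $\lambda\neq0$, taking $Y=w$ yields $w$ and hence $e_1$. If $\lambda=0$ and $w\neq0$, we obtain $e_k$ and hence $e_1$. From $e_1$ we reach $\F^{2\nu}$, then $e_k$, then $\F^k$, so the space is irreducible. Its dimension is $\binom{n-2}2+2$ for $\nu=1$, and $6$ for $(k,\nu)=(1,2)$.

Now set $\gamma(1):=0$, $\gamma(5):=4$, and $\gamma(k):=2k-5$ for the other integers $k\geq3$. The maximum in Theorem \ref{theo:nilpotent} equals $\binom n2-\gamma(n)$. Every nilpotent space is similar to a block-triangular one with irreducible diagonal blocks, and by Gerstenhaber's theorem none of these has size $2$. Conversely, the blocks above the diagonal have no effect on nilpotency. Hence we obtain the following stability theorem.

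\begin{cor}\label{cor:stability}
Let $|\F|\geq n$ and $\delta\geq0$. A partition $n=n_1+\cdots+n_m$ gives the sizes of the irreducible diagonal blocks of some nilpotent subspace of $\Mat_n(\F)$ with dimension at least $\binom n2-\delta$ if and only if no $n_i$ equals $2$ and
$$\gamma(n_1)+\cdots+\gamma(n_m)\leq\delta .$$
In particular, all the blocks have size at most $3+\delta/2$, and at least $n-3\delta$ of them have size $1$.
\end{cor}

Thus, for fixed $\delta$, the study of the maximal nilpotent spaces with dimension at least $\binom n2-\delta$ reduces to matrices of bounded size. For $\delta\leq3$ only blocks of size at most $4$ occur, and over the complex numbers these are covered by Fasoli's classification \cite{Fasoli}.

We turn to question (2). Here large irreducible examples exist, such as $I_n+\Mata_n(\mathbb R)$.

\begin{Def}
An affine subspace of $\GL_n(\F)$ has \textbf{alternating type} if it is equivalent to a subspace of $P+\Mata_n(\F)$ for some $P\in\GL_n(\F)$.
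\end{Def}

\begin{theo}\label{theo:affine}
Let $\F$ be infinite and $n\geq3$. Let $\calS$ be an irreducible affine subspace of $\GL_n(\F)$ that does not have alternating type.
\begin{enumerate}[(a)]
\item One has $\dim\calS\leq\binom{n-1}{2}+1$.
\item If $\F$ has no extension of degree $3$, for instance if $\F$ is algebraically closed or real closed, then $\dim\calS\leq\binom{n-2}{2}+2$.
\end{enumerate}
\end{theo}

The bound in (b) is attained for all $n\geq4$. Indeed, for $\nu=1$ the space \eqref{eq:example} then contains a matrix of rank $1$, whereas alternating matrices have even rank.

Our last result addresses question (3).

\begin{theo}\label{theo:constant}
Let $\F$ be algebraically closed and $n\geq p\geq r>0$. Let $\calS$ be an affine subspace of $\Mat_{n,p}(\F)$ with constant rank $r$ and defect $\delta$. Then there are non-negative integers $s,r',t$ with sum $r$ such that $\calS$ is equivalent to a space of matrices of the form
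$$\begin{bmatrix}N&[?]&[?]\\0&C&[?]\\0&0&M\end{bmatrix}\qquad\text{with $N\in\GL_s(\F)$, $\rk C=r'$, $M\in\GL_t(\F)$.}$$
The defects of the three diagonal spaces add up to at most $\delta$, and:
\begin{enumerate}[(a)]
\item if $n>p$, then $s=0$ and $r'\leq\delta+1$;
\item if $n=p$, then $r'\leq2\delta+2$.
\end{enumerate}
The bound in (a) is optimal for every $\delta\geq1$.
\end{theo}

The extremal spaces of \cite{dSPconstant} have this form with $C=0$. Applying Corollary \ref{cor:stability} to the two outer blocks shows that $\calS$ has a block-triangular form in which at least $r-3\delta-2$ diagonal blocks equal the constant $1$-by-$1$ matrix $[1]$.

\subsection{A review of earlier work}

Quinlan \cite{Quinlan} and de Seguins Pazzis \cite{dSPgivenrank} extended the bound $\binom n2$ to trivial spectrum spaces. For $|\F|>2$, the irreducible affine subspaces of $\GL_n(\F)$ with defect $0$ are, up to equivalence, the spaces $P+\Mata_n(\F)$ with $P$ nonisotropic \cite{dSPnonsingular}. Theorem \ref{theo:affine} shows that alternating type persists up to defect $n-3$ over infinite fields, and up to defect $2n-6$ over the fields in (b).

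The classification of \cite{dSPnonsingular} was derived again in \cite{dSPprimitive}, over large fields, by applying Atkinson's theorem on primitive spaces \cite{Atkinson} to the evaluation maps $u\in S\mapsto uz$. This approach is extended to simple algebras in \cite{dSPunits}. The number $\binom{n-1}2+1$ is already the threshold in Atkinson's theorem. That theorem needs a primitivity assumption, however, which does not follow from irreducibility when the defect is positive.

Irreducible nilpotent spaces were constructed by Mathes, Omladi\v c and Radjavi \cite{MOR}, and we claim no novelty for the examples \eqref{eq:example}. Our contribution is the upper bound. To our knowledge, even the fact that the gap with $\binom n2$ grows linearly in $n$ was not known.

\subsection{Strategy, structure of the article, and open problems}

We compute $\dim S$ by evaluating at general vectors $z_1,z_2,\dots$ in turn. This gives a non-increasing sequence $(t_i)$ with sum $\dim S$, to be compared with the sequence $t_i=n-i$ of $\NT_n(\F)$. Such sequences go back to Atkinson and Lloyd \cite{AtkinsonLloyd}, and the use of evaluation maps for trivial spectrum spaces comes from \cite{dSPprimitive}. We control the first step through the degree of the map $z\mapsto Sz$, an invariant that Eisenbud and Harris \cite{EisenbudHarris} used as a first Chern class.

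The new ingredient is the analysis of the later steps. The gap $n-i-t_i$ can decrease only if $t_{i-1}=t_i$, and this equality produces a subspace $R$ that does not depend on the chosen vectors. The gap then bounds how much the spaces $A^{-1}(R)$ can move as $A$ ranges over $\calS$. If the gap falls to $0$ they are constant, and the space splits. If it falls to $1$, the space has a special form which forces a larger gap elsewhere.

Section \ref{section:technical} sets up this method. Theorems \ref{theo:affine}, \ref{theo:nilpotent} and \ref{theo:constant} are proved in Sections \ref{section:affine}, \ref{section:nilpotent} and \ref{section:constant}, respectively.

Three problems are left open. We do not classify the spaces that attain the bound in Theorem \ref{theo:nilpotent}. We do not know the best bound in Theorem \ref{theo:affine} over fields with a cubic extension, and our proof of that theorem does not cover finite fields. Finally, the bound in Theorem \ref{theo:constant}(b) may not be optimal.

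\section{Technical preliminaries}\label{section:technical}

In this section $\F$ is infinite. Topological notions refer to the Zariski topology over an algebraic closure $\Fbar$, and the dimension of a set is that of its closure. A property holds for a \textbf{general} vector, tuple or subspace if it holds on a nonempty open set. Since $\F$-points are dense in affine spaces and in Grassmannians, general objects can be chosen over $\F$.

Let $U$ and $V$ be vector spaces of dimensions $p$ and $n$, and let $S$ be a linear subspace of $\Hom(U,V)$. For a subspace $Z\subseteq U$, we write $S_{|Z}$ for the space of restrictions to $Z$, and $SZ$ for the sum of the spaces $Sz:=\{uz\mid u\in S\}$ with $z\in Z$. The elements of $S$ that vanish at $z_1,\dots,z_i$ form a subspace $S^{z_1,\dots,z_i}$.

\begin{lemma}[Flanders \cite{Flanders}]\label{lemma:Flanders}
Let $A$ and $u$ be linear maps such that $\rk(A+\lambda u)\leq\rk A$ for all $\lambda\in\F$. Then $u(\Ker A)\subseteq\im A$.
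\end{lemma}

Applied to the evaluation maps on $S$, this shows that $S^zU\subseteq Sz$ whenever $\dim Sz$ is maximal.

\begin{lemma}\label{lemma:cone}
Let $\Omega$ be a nonempty open set of $i$-dimensional subspaces of $U$, and let $E\subseteq U$ be a cone with $\dim E>p-i$. Then some $Z\in\Omega$, defined over $\F$, contains a nonzero vector of $E$.
\end{lemma}

\begin{proof}
Over $\Fbar$, the nonzero vectors that lie in some member of $\Omega$ form an open set. It meets the closure of $E$ for dimension reasons, so it contains some $z\in E$. The $i$-dimensional subspaces through $z$ form a Grassmannian that meets $\Omega$, and hence it does so at an $\F$-point.
\end{proof}

For $0\leq i\leq p$, let $h_i$ be the maximum of $\dim S_{|Z}$ over the $i$-dimensional subspaces $Z$. It is attained for general $Z$ and is unchanged by extending scalars. For $1\leq i\leq p$, set
$$t_i:=h_i-h_{i-1}\qquad\text{and}\qquad\epsilon_i:=n-i-t_i .$$
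Then $\dim S=t_1+\cdots+t_p$, and $t_i=\dim S^{z_1,\dots,z_{i-1}}z_i$ for general $z_1,\dots,z_i$. By Lemma \ref{lemma:Flanders}, the sequence $(t_i)$ is non-increasing.

\begin{Def}
An index $i\geq2$ is a \textbf{plateau} if $t_{i-1}=t_i$.
\end{Def}

Note that $\epsilon_i\geq\epsilon_{i-1}$ unless $i$ is a plateau.

\begin{lemma}[Plateau lemma]\label{lemma:plateau}
Let $i$ be a plateau. There is a subspace $R\subseteq V$ of dimension $t_i$ such that $\Hom(Z,R)\subseteq S_{|Z}$ for a general $i$-dimensional subspace $Z$. If $i=2$, then $SU=R$.
\end{lemma}

\begin{proof}
Call a tuple of vectors \emph{good} if, for all $j\leq p$, any $j$ of its entries span a $j$-dimensional space $Z$ with $\dim S_{|Z}=h_j$. Appending general vectors to a good tuple gives a good tuple. If $(z_1,\dots,z_i)$ is good, Lemma \ref{lemma:Flanders} gives
$$S^{z_1,\dots,z_{i-1}}z_i\subseteq S^{z_1,\dots,z_{i-1}}U\subseteq S^{z_1,\dots,z_{i-2}}z_{i-1}.$$
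The outer spaces have the same dimension, so all three are equal. The middle one, which we denote by $R(z_1,\dots,z_{i-1})$, is symmetric in its arguments. Moreover,
$$R(z_1,\dots,z_{i-1})=S^{z_1,\dots,z_{i-1}}z_i\subseteq S^{z_1,\dots,z_{i-2}}z_i=R(z_1,\dots,z_{i-2},z_i),$$
and equality holds by dimension. Given two good $(i-1)$-tuples, choose a third one whose concatenation with each of them is good. Exchanging entries one at a time, we find that all three give the same space $R$.

If $(z_1,\dots,z_i)$ is good, then for each $j$ the elements of $S$ that vanish at the other entries take every value of $R$ at $z_j$. This is the first statement. If $i=2$, then $Sz=R$ for general $z$, whence $SU=R$.
\end{proof}

\begin{Def}
A \textbf{lower corner} of size $k\geq1$ of an affine subspace $\calS\subseteq\Hom(U,V)$ is a pair of subspaces $W\subseteq U$ and $R\subseteq V$, both of codimension $k$, such that every $A\in\calS$ maps $W$ into $R$ and induces an isomorphism $U/W\to V/R$. An \textbf{upper corner} is a lower corner of the transposed space.
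\end{Def}

\begin{lemma}[Corner lemma]\label{lemma:corner}
Let $\calS$ be an affine subspace with translation vector space $S$. Let $i$ be a plateau, with associated space $R$. Assume that, for a general $i$-dimensional subspace $Z$, all the elements of $\calS$ are injective on $Z$. Then
$$E:=\bigcup_{A\in\calS}A^{-1}(R)$$
has dimension at most $p-i$, and $\epsilon_i\geq0$. If $\epsilon_i=0$, then $\calS$ has a lower corner $(W,R)$ of size $i$.
\end{lemma}

\begin{proof}
Let $Z$ be general. If $z\in Z$ and $Az\in R$, then $Az=uz$ for some $u\in S$ by Lemma \ref{lemma:plateau}, and $z=0$ because $A-u$ is injective on $Z$. So $\dim E\leq p-i$ by Lemma \ref{lemma:cone}. Each $A^{-1}(R)$ has dimension at least $p-\codim R=p-i-\epsilon_i$, whence $\epsilon_i\geq0$.

If $\epsilon_i=0$, then each $A^{-1}(R)$ has dimension $p-i$ and gives an irreducible component of the closure of $E$. So there are finitely many such spaces $W$. The affine subspaces $\{A\in\calS: AW\subseteq R\}$ cover $\calS$, and since $\F$ is infinite one of them equals $\calS$.
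\end{proof}

We finish with the first step of the sequence. Assume that $p\geq2$ and $t:=t_1\geq1$. The polynomial maps $z\mapsto u_1z\wedge\cdots\wedge u_tz$, with $u_1,\dots,u_t\in S$, are proportional over the field of rational functions on $U$. By unique factorization we can write
$$u_1z\wedge\cdots\wedge u_tz=P_{u_1,\dots,u_t}(z)\,D(z)\,F(z).$$
Here all factors are homogeneous polynomials, $F:U\to\Lambda^tV$ has coprime coordinates, $D$ and $F$ do not depend on the $u_j$, and the scalar polynomials $P_{u_1,\dots,u_t}$ have no common factor. Hence there is a closed cone $B$ of codimension at least $2$ outside of which the following holds: $F(z)$ represents a $t$-dimensional subspace that includes $Sz$, and
\begin{equation}\label{eq:drop}
\dim Sz<t\iff D(z)=0 .
\end{equation}
A general plane of $U$ contains no nonzero vector of $B$. When $t=n-1$ we regard $F(z)$ as a linear form on $V$ that vanishes on $Sz$.

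\begin{lemma}[Degree lemma]\label{lemma:degree}
One has $t_1-t_2\geq\deg F+\deg D$. If $\deg F=0$, then $\dim SU=t_1$. If $\deg F=1$, then either $\dim SU\leq t_1+1$, or there is a subspace $R$ of dimension $t_1-1$ such that $S\cap\Hom(U,R)$ is a hyperplane of $S$.
\end{lemma}

\begin{proof}
Take general $z_1,z_2$. Choose $u_1,\dots,u_t\in S$ such that the $u_jz_2$ are linearly independent and the first $t_2$ operators vanish at $z_1$. The corresponding wedge product is nonzero and vanishes to order at least $t_2$ at $z_1$. Since $D(z_1)F(z_1)\neq0$, we get $\deg P_{u_1,\dots,u_t}\geq t_2$, which is the inequality. The case $\deg F=0$ is clear.

If $\deg F=1$, the values of $F$ form a linear space of decomposable $t$-vectors. By the classical description of the linear subspaces of a Grassmannian, the spaces they represent either all lie in a fixed $(t+1)$-dimensional space, or all include a fixed $(t-1)$-dimensional space $R$. In the first case $\dim SU\leq t+1$. In the second case, the image $\overline S$ of $S$ in $\Hom(U,V/R)$ has $t_1(\overline S)=1$. If $t_2(\overline S)=0$ then $\dim\overline S=1$. Otherwise $\dim\overline SU=1$ by Lemma \ref{lemma:plateau}, and $\dim SU\leq t$.
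\end{proof}

\section{Irreducible affine spaces of nonsingular matrices}\label{section:affine}

Here we prove Theorem \ref{theo:affine}. We may assume that $\calS=\id+S$, where $S$ is an irreducible subspace of $\End(V)$ and $\dim V=n\geq3$. Thus $SV=V$, and $Az\notin Sz$ for all $A\in\calS$ and $z\neq0$.

Given a bilinear form $b$ on $V$, we call $S$ \textbf{$b$-alternating} if $b(z,uz)=0$ for all $z\in V$ and $u\in S$. If this held for a nondegenerate $b$ with Gram matrix $P$, we would have $P\calS\subseteq P+\Mata_n(\F)$. So by assumption it holds for no nondegenerate $b$.

\subsection{The first step, and the proof of point (a)}

We have
$$\binom n2-\dim S=\epsilon_1+\cdots+\epsilon_n .$$
Since $z\notin Sz$ for $z\neq0$, we have $\epsilon_1\geq0$. Lemma \ref{lemma:corner} applies at every plateau, so all the $\epsilon_i$ are non-negative. In a lower corner $(W,R)$ we have $W=R$ because $\id\in\calS$, and this subspace is invariant. Therefore
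\begin{equation}\label{eq:plateau}
\epsilon_i\geq1\quad\text{at every plateau $i<n$.}
\end{equation}
Finally, $t_1>t_2$ by Lemma \ref{lemma:plateau}, because $SV=V$. In particular $\epsilon_2\geq\epsilon_1$.

\begin{claim}\label{claim:start}
Assume that $\epsilon_1=0$. Then $\epsilon_2\geq1$. If $\F$ has no extension of degree $3$, then $\epsilon_2\geq2$.
\end{claim}

\begin{proof}
Here $F$ takes its values in $V^*$. Lemma \ref{lemma:degree} gives $\deg F\geq1$ and
$$\epsilon_2\geq\deg F+\deg D-1 .$$
Set $\Delta(z):=F(z)(z)$. If $z\in V\setminus B$ is nonzero and $\Delta(z)=0$, then $z$ belongs to $\Ker F(z)$ but not to $Sz$. By \eqref{eq:drop}, this forces $D(z)=0$.

If $\deg F\geq3$ we are done. If $\deg F=2$, then $\epsilon_2\geq1$. If moreover $\F$ has no cubic extension, then the cubic form $\Delta$ has a nontrivial zero in every plane of $V$. Taking a general plane, we find that $D$ is not constant, and $\epsilon_2\geq2$.

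Assume finally that $\deg F=1$. Then $S$ is $b$-alternating for the nonzero bilinear form $b(y,z):=F(y)(z)$, which must be degenerate. Its left and right radicals $L$ and $L'$ are nonzero proper subspaces of the same dimension. The identity $b(y,uz)=-b(z,uy)$ gives $SL\subseteq L'$, so $L\neq L'$ by irreducibility.

A vector of $L\setminus L'$ is isotropic for $\Delta$ and lies outside the radical of the polar form of $\Delta$. Hence $\Delta=x_1x_2+q(x_3,\dots,x_n)$ in suitable coordinates. This polynomial is square-free, and its zeros over $\F$ are dense in its zero set. As $B$ has codimension at least $2$, it follows that $\Delta$ divides $D$. So $\epsilon_2\geq2$.
\end{proof}

In all cases $\epsilon_2\geq1$. By \eqref{eq:plateau} and induction,
\begin{equation}\label{eq:one}
\epsilon_i\geq1\qquad\text{for $2\leq i\leq n-1$.}
\end{equation}
Hence $\dim S\leq\binom n2-(n-2)=\binom{n-1}2+1$, which proves point (a).

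\subsection{Subspaces that are almost invariant}

The next two claims describe what happens when $\epsilon_i$ falls to $1$.

\begin{claim}\label{claim:almost}
Let $R\subseteq V$ have dimension $t$, with $1\leq t\leq n-2$. Assume that $E:=\bigcup_{A\in\calS}A^{-1}R$ has dimension at most $t+1$. Then $S\cap\Hom(V,R)$ is a hyperplane of $S$.
\end{claim}

\begin{proof}
For $A\in\calS$, set $S_A:=\{u\in S: uA^{-1}R\subseteq R\}$. The fiber of the map $A\mapsto A^{-1}R$ through $A$ is $A+S_A$. Since $R$ is not invariant, this map is not constant, so $S_A\neq S$ for all $A$.

Suppose that some $S_A$ has codimension at least $2$ in $S$. By semicontinuity this holds for general $A$. So, over $\Fbar$, the spaces $A^{-1}R$ with $A$ invertible form an irreducible family of dimension at least $2$. They sweep out a dense subset of the closure $X$ of $E$, which is irreducible of dimension at most $t+1$. By counting dimensions, infinitely many of them pass through a general smooth point $z$ of $X$. They all lie in the tangent space $T_zX$. Hence $T_zX$ has dimension $t+1$ and their union is dense in it, so $X=T_zX$. Consequently $K:=\Vect(E)$ has dimension $t+1$.

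Let $A\in\calS$ be such that $A^{-1}R\neq R$, and choose $z\in A^{-1}R\setminus R$. For $u\in S$, the vector $(A+\lambda u)^{-1}Az$ lies in $K$ for all $\lambda\in\F$. Differentiating at $0$ gives $uz\in AK$. In particular $z=Az-(A-\id)z\in AK$. As $R\subseteq AK$, we get $AK=R+\F z=K$. Such operators $A$ are dense in $\calS$, so $K$ is invariant. This contradicts $1\leq\dim K\leq n-1$.

Thus the fibers $A+S_A$ are affine hyperplanes of $\calS$. They partition $\calS$, so they have a common translation vector space $S'$, and $S'E\subseteq R$. Write $S=S'\oplus\F v$. Then $E=\bigcup_{\lambda\in\F}(\id+\lambda v)^{-1}R$, and expanding in powers of $\lambda$ shows that $\Vect(E)=\F[v]R$. This space is invariant under $v$ and under $S'$, so it equals $V$. Hence $S'V\subseteq R$, whereas $SV\not\subseteq R$.
\end{proof}

\begin{claim}\label{claim:jump}
Let $R\subseteq V$ have dimension $t\geq1$ and codimension $j\geq2$. Assume that $S':=S\cap\Hom(V,R)$ is a hyperplane of $S$. Then $h_j\leq1+j(t-1)$.
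\end{claim}

\begin{proof}
Write $S=S'\oplus\F v$, and let $X$ be the closure of $\bigcup_{\lambda\in\F}(\id+\lambda v)^{-1}R$. This union spans the invariant subspace $\F[v]R$, which is $V$. So $X$ is an irreducible cone of dimension $t+1$, that is, of codimension $j-1$. If $z=(\id+\lambda v)^{-1}y$ with $y\in R\setminus\{0\}$, then $y\notin S'z$. Hence $\dim S'z\leq t-1$, and this inequality extends to all $z\in X$ over $\Fbar$.

Choose general points $z_1,\dots,z_j$ of $X$, with span $Z$. Since $X$ spans the ambient space, they are linearly independent, and for each $l$ the $j-1$ points other than $z_l$ span a complement of $T_{z_l}X$. Thus each $T_{z_l}X$ maps onto $V/Z$. This says that the map $(z_1,\dots,z_j)\mapsto Z$, from $X^j$ to the Grassmannian, has surjective differential. It is therefore dominant. So a general $j$-dimensional subspace $Z$ has a basis in $X$, and $\dim S_{|Z}\leq1+\dim S'_{|Z}\leq1+j(t-1)$.
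\end{proof}

\subsection{The proof of point (b)}

Assume now that $\F$ has no extension of degree $3$.

\begin{claim}\label{claim:dip}
Let $2\leq i\leq n-2$ be such that $\epsilon_i=1$. Assume that $i=2$ or $\epsilon_{i-1}\geq2$. Then $\epsilon_1=i-1$ and $\epsilon_{i+1}\geq i+1$.
\end{claim}

\begin{proof}
Set $t:=t_i=n-i-1\geq1$. We first find a subspace $R$ of dimension $t$ such that $S\cap\Hom(V,R)$ is a hyperplane of $S$.

If $i=2$, then $\epsilon_1\leq\epsilon_2$ and Claim \ref{claim:start} give $\epsilon_1=1$. So $t_1=n-2$ and $t_1-t_2=1$. Since $\dim SV=t_1+2$, Lemma \ref{lemma:degree} provides $R$. If $i>2$, then $i$ is a plateau. By Lemma \ref{lemma:corner}, the associated space $R$ satisfies $\dim E\leq n-i=t+1$, and Claim \ref{claim:almost} applies.

The existence of $R$ gives $t_1\leq t+1$. As $t_1>t_2\geq t_i=t$, we obtain $t_1=t+1$ and $t_2=\cdots=t_i=t$. Hence $\epsilon_1=i-1$ and $h_i=1+it$. Claim \ref{claim:jump}, with $j=i+1$, now gives
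$$t_{i+1}=h_{i+1}-h_i\leq(i+1)(t-1)-it=t-i-1 .$$
Therefore $\epsilon_{i+1}=t-t_{i+1}\geq i+1$.
\end{proof}

By \eqref{eq:one}, the numbers $\epsilon_2,\dots,\epsilon_{n-2}$ are positive. Apply Claim \ref{claim:dip} to the first index of any maximal run of $1$'s among them. The run has length $1$, and it occurs at the index $\epsilon_1+1$. So at most one of these numbers equals $1$, and in that case $\epsilon_1\geq1$. Since $\epsilon_{n-1}\geq1$, we conclude that
$$\binom n2-\dim S\geq2(n-3)+1=2n-5 .$$
This is the inequality $\dim S\leq\binom{n-2}2+2$, and Theorem \ref{theo:affine} is proved.

\section{Irreducible spaces of nilpotent matrices}\label{section:nilpotent}

\subsection{Spaces of alternating type}

For symmetric or alternating forms $b$, bounds on $b$-alternating nilpotent spaces are part of the structured Gerstenhaber problem \cite{MeshulamRadwan,dSPstructured}. We need a bound for arbitrary $b$. The proof uses the same kind of induction along an isotropic vector.

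\begin{lemma}\label{lemma:alternating}
Let $\F$ be algebraically closed, and let $b$ be a nondegenerate bilinear form on a space $V$ of dimension $n\geq1$. Every $b$-alternating nilpotent subspace $S$ of $\End(V)$ has dimension at most $\lfloor(n^2-1)/4\rfloor$.
\end{lemma}

\begin{proof}
For $n\leq2$ we have $S=\{0\}$, because the elements of $S$ are singular and have even rank. Let $n\geq3$. We argue by induction, noting that the bound grows by $n-1$ from $n-2$ to $n$.

Define $\theta\in\GL(V)$ by $b(y,y')=b(y',\theta y)$. It has an eigenvector $z$ with $b(z,z)=0$. This is clear if $\theta=\id$. Otherwise, take an eigenvector $z=\theta y-y$ in the range of $\theta-\id$, with eigenvalue $\mu$. Then $b(z,-)=\mu\,b(-,z)$, which gives $b(z,z)=0$ if $\mu\neq1$. If $\mu=1$, then $b(z,z)=b(z,\theta y)-b(z,y)=b(y,z)-b(z,y)=0$.

Fix such a vector $z$, with eigenvalue $\mu$. Set $\varphi:=b(z,-)$ and $H:=\Ker\varphi$, and choose $e$ with $\varphi(e)=1$. The form $b$ induces a nondegenerate form on $\overline H:=H/\F z$. The space $Sz$ lies in $H$ and embeds in $\overline H$. The elements of $S^z$ map $V$ into $H$, and they induce on $\overline H$ a nilpotent space that is alternating for the induced form. Let $S'$ consist of those that induce $0$. It suffices to prove that
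\begin{equation}\label{eq:goal}
\dim Sz+\dim S'\leq n-1 .
\end{equation}

Let $v\in S'$, and set $l:=ve\in H$. Then $v(y)=\varphi(y)\,l+\chi(y)\,z$ for a linear form $\chi$ with $\chi(e)=0$. The identity $b(e,vy)=-b(y,ve)$ gives $\chi(y)=-\mu\,b(y,l)$ for all $y\in H$. If $l\in\F z$, then $b(e,l)=0$ forces $l=0$, and so $v=0$. Hence $v\mapsto ve$ embeds $S'$ in $\overline H$.

Let $u\in S$ and $y:=uz$. For $\lambda\in\F$, set $G:=(\id-\lambda u)^{-1}$. Since $\id+S\subseteq\GL(V)$, the operator $Gv$ is nilpotent, and hence so is the matrix
$$\begin{bmatrix}\varphi(Gl)&\varphi(Gz)\\ \chi(Gl)&\chi(Gz)\end{bmatrix}.$$
Its square is zero, so $\chi(Gl)\varphi(Gz)+\chi(Gz)^2=0$. Expanding in powers of $\lambda$, we have
\begin{gather*}
\chi(Gl)=-\mu\,b(l,l)+O(\lambda),\qquad \varphi(Gz)=-\lambda^2b(y,y)+O(\lambda^3),\\
\chi(Gz)=-\lambda\mu\,b(y,l)+O(\lambda^2).
\end{gather*}
The coefficient of $\lambda^2$ yields
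$$\mu\,b(y,l)^2=-b(y,y)\,b(l,l)\qquad\text{for all $y\in Sz$ and $l\in S'e$.}$$
If $b(y_0,l_0)\neq0$ for some such pair, then $b(l_0,l_0)\neq0$. In that case every $y\in Sz$ with $b(y,l_0)=0$ is isotropic, and hence orthogonal to $S'e$. In any case, a subspace of codimension at most $1$ in $Sz$ is orthogonal to $S'e$. As $\dim\overline H=n-2$, this proves \eqref{eq:goal}.
\end{proof}

\subsection{The proof of Theorem \ref{theo:nilpotent}}

The examples were given in Section \ref{section:results}. Let $S$ be an irreducible nilpotent subspace of $\Mat_n(\F)$.

Assume first that $\F$ is algebraically closed. By Section \ref{section:affine}, either $\dim S\leq\binom{n-2}2+2$ or $S$ is $b$-alternating for a nondegenerate $b$. In the second case Lemma \ref{lemma:alternating} applies. Since
$$\binom{n-2}2+2-\frac{n^2-1}4=\frac{(n-3)(n-7)}4,$$
the integer $\lfloor(n^2-1)/4\rfloor$ exceeds $\binom{n-2}2+2$ only for $n=5$, where it equals $6$.

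Now assume only that $|\F|\geq n$. A homogeneous polynomial of degree at most $|\F|$ that vanishes at all $\F$-points is zero. Applying this to the coefficients of the characteristic polynomial shows that $S\otimes\Fbar$ is nilpotent. If the commutant of $S$ is $\F I_n$, then by the density theorem $S$ generates $\Mat_n(\F)$ as a unital algebra. So $S\otimes\Fbar$ is irreducible, and we are done.

Otherwise, by Schur's lemma, the commutant includes a field $L$ of degree $d\geq2$ over $\F$, and $S\subseteq\Mat_{n/d}(L)$. The same polynomial argument shows that the $L$-span of $S$ is nilpotent. Gerstenhaber's theorem over $L$ then gives
$$\dim S\leq d\binom{n/d}2\leq\frac{n(n-2)}4<\binom{n-2}2+2 .$$
This completes the proof.

\section{Constant rank spaces with small defect}\label{section:constant}

Here we prove Theorem \ref{theo:constant}, so $\F$ is algebraically closed. We view $\calS$ as a subspace of $\Hom(U,V)$, with translation vector space $S$.

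If $\calS$ has a lower corner of size $k$, its elements take the form $\left[\begin{smallmatrix}C&?\\0&M\end{smallmatrix}\right]$ with $M\in\GL_k(\F)$ and $\rk C=r-k$. The identity
$$\sum_{i=1}^r(n-i)=\sum_{i=1}^{r-k}(n-k-i)+\binom k2+k(n-k)$$
shows that the defects of the two diagonal spaces add up to at most $\delta$. If $n=p$, the same holds for upper corners, by transposing. We remove corners as long as possible, using only lower ones if $n>p$. Since defects are non-negative, it remains to prove the following:
\begin{enumerate}[(a)]
\item if $n>p$ and $\calS$ has no lower corner, then $\delta\geq r-1$;
\item if $n=p$ and $\calS$ has no lower or upper corner, then $2\delta\geq r-2$.
\end{enumerate}
From now on, $r>0$ and $\calS$ has no lower corner.

\subsection{The case $n>p$}\label{section:rectangular}

The two claims below hold for all $n\geq p$. Let $X$ be the closure of $\bigcup_{A\in\calS}\Ker A$, and set
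$$\rho:=\codim X\leq r\qquad\text{and}\qquad\sigma:=r-\rho .$$
The pairs $(A,z)$ with $Az=0$ form a vector bundle of rank $p-r$ over $\calS$, so $X$ is irreducible. Each nonempty fiber of the projection $(A,z)\mapsto z$ has codimension $\dim Sz$ in $\calS$. Hence $\dim X=p-r+\dim Sz$ for general $z\in X$, and therefore
\begin{equation}\label{eq:sigma}
\dim Sz\leq\sigma\qquad\text{for all $z\in X$.}
\end{equation}

\begin{claim}\label{claim:head}
If $\rho\geq1$ then $\epsilon_1\geq0$. For $2\leq i\leq\rho$, one has $\epsilon_i\geq1$.
\end{claim}

\begin{proof}
Fix $A\in\calS$. For $z\notin X$ we have $Az\notin Sz$, which gives the first statement. For $i\leq\rho$, a general $i$-dimensional subspace meets $X$ only at $0$. So Lemma \ref{lemma:corner} gives $\epsilon_i\geq1$ at every plateau $i\leq\rho$. It remains to exclude $\epsilon_1=\epsilon_2=0$ when $\rho\geq2$.

In that case $\deg F+\deg D\leq1$. The form $z\mapsto F(z)(Az)$ has a nontrivial zero $z$ in a general plane, and $z\notin X\cup B$. Then $Az$ lies in $\Ker F(z)$ but not in $Sz$, so $D(z)=0$. Hence $F$ is a constant linear form $f$. It vanishes on $SU$, and $f\circ A\neq0$ because $Az\notin Sz=\Ker f$ for general $z$. So $(\Ker(f\circ A),\Ker f)$ is a lower corner, a contradiction.
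\end{proof}

\begin{claim}\label{claim:tail}
For $\rho<i\leq p$, one has $t_i\leq\min(\sigma,p-i)$. If such an $i$ is a plateau, with associated space $R$, then $R\subseteq\im A$ for all $A\in\calS$.
\end{claim}

\begin{proof}
If $p=r$ then $\rho=p$ and there is nothing to prove, so let $p>r$.

Let $i>\rho$ be a plateau, and let $\Omega$ be a nonempty open set of subspaces $Z$ as in Lemma \ref{lemma:plateau}. The nonzero vectors of the members of $\Omega$ form an open set, on which $R\subseteq Sz$. This set meets the kernel of some $A\in\calS$ by Lemma \ref{lemma:cone}, and hence the kernel of a general $A$. Lemma \ref{lemma:Flanders} gives $R\subseteq\im A$ for general $A$, and thus for all $A$ since the rank is constant.

It follows that $\dim A^{-1}(R)=p-r+t_i$. Let $Z\in\Omega$. As $\Hom(Z,R)\subseteq S_{|Z}$, some element of $\calS$ vanishes on $Z\cap A^{-1}(R)$. This space has dimension at least $i+t_i-r$, so $i+t_i-r\leq p-r$. Thus $t_i\leq p-i$ at every plateau $i>\rho$.

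Every subspace of dimension $\rho+1$ contains a nonzero vector of $X$. By \eqref{eq:sigma}, $h_{\rho+1}\leq h_\rho+\sigma$, so $t_{\rho+1}\leq\sigma\leq p-\rho-1$. The stated inequality follows by induction on $i$.
\end{proof}

Set $b_i:=n-i$ for $i\leq\rho$, and $b_i:=\min(\sigma,p-i)$ for $i>\rho$. The two claims give $t_i\leq b_i$ for all $i$. Since $\sum_{i>\rho}b_i=\binom\sigma2+\sigma(p-r)$, we obtain
\begin{equation}\label{eq:defect}
\delta=\sigma(n-p)+\sum_{i=1}^p(b_i-t_i)\geq\sigma(n-p)+\rho-1 .
\end{equation}
If $n>p$, this gives $\delta\geq\sigma+\rho-1=r-1$, which is (a).

\subsection{The case $n=p$}

Assume that $n=p$ and that $\calS$ has no upper corner either. Note that $n>r$, since otherwise $(\{0\},\{0\})$ would be a lower corner. Let $\rho^*$ be the analogue of $\rho$ for the transposed space. By \eqref{eq:defect} we have $\delta\geq\rho^*-1$, so it suffices to prove that
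\begin{equation}\label{eq:square}
\delta\geq r-1-\rho^* .
\end{equation}
We may assume that $\rho^*<r-1$. At a plateau $i>\rho$, Claim \ref{claim:tail} shows that the kernels of the transposed operators all annihilate $R$, so $t_i\leq\rho^*$. Consequently
\begin{equation}\label{eq:descent}
t_i\leq\max(t_{i-1}-1,\rho^*)\qquad\text{for all $i>\max(\rho,1)$.}
\end{equation}

Suppose that $n\geq r+2$. For $1\leq k\leq\sigma-\rho^*$ we get $t_{\rho+1+k}\leq\sigma-k<b_{\rho+1+k}$. Together with Claim \ref{claim:head}, this yields $\delta\geq(\rho-1)+(\sigma-\rho^*)$, which is \eqref{eq:square}.

Suppose now that $n=r+1$, so that $b_i=n-i$ for all $i$. If $\epsilon_2\geq1$, then Claim \ref{claim:head} and \eqref{eq:descent} give $\epsilon_i\geq1$ for $2\leq i\leq n-1-\rho^*$, and \eqref{eq:square} follows. So the next claim completes the proof of (b).

\begin{claim}
Under these assumptions, $\epsilon_2\neq0$.
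\end{claim}

\begin{proof}
Suppose that $t_2=n-2=r-1$. Then $\rho\leq1$ by Claim \ref{claim:head}, and $t_1=n-1$ by \eqref{eq:descent}. Hence $\deg F+\deg D\leq1$. If $F$ is a constant form $f$, then $f\circ A$ does not depend on $A\in\calS$. Either it is nonzero and $\calS$ has a lower corner, or it is zero and $\rho^*=r$. Both are excluded, so $D$ is constant.

Thus $\dim Sz=r$ for all $z\notin B$. Since $X\not\subseteq B$, inequality \eqref{eq:sigma} gives $\sigma=r$, that is, $X=U$. So the equation $Az=0$ has a solution $A\in\calS$ for general $z$. This is a linear system whose rank is constant outside $B$. Hence it is solvable for all $z\notin B$, and locally a solution can be chosen as a regular function of $z$.

The adjugate of $A\in\calS$ always has rank $1$. Divide one of its nonzero columns, viewed as a polynomial map on $\calS$, by the greatest common divisor of its entries. Every column is a polynomial multiple of the resulting map $\kappa$, so $\kappa(A)$ is never zero and spans $\Ker A$. For $z\neq0$, the restriction of $\kappa$ to the affine space $\{A\in\calS:Az=0\}$ is $z$ times a polynomial with no zero, and hence it is constant.

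Take a plane $Z$ with no nonzero vector in $B$. We have obtained a morphism from the projective line $\mathbb P(Z)$ to $Z$ that sends each line to a nonzero vector on it. This is impossible, because every morphism from $\mathbb P(Z)$ to an affine space is constant.
\end{proof}

\subsection{Optimality}

Let $n>p\geq r\geq2$. Consider the matrices whose last $p-r$ columns are zero and whose first $r$ columns are filled as follows. The first $r-1$ rows are those of an arbitrary element of $I_r+\NT_r(\F)$. The next two rows are
$$\begin{bmatrix}a&0&\cdots&0&1\\0&0&\cdots&0&a\end{bmatrix}\qquad\text{with $a\in\F$.}$$
The remaining rows are arbitrary. Distinguishing between $a=0$ and $a\neq0$ shows that this affine space $\calS$ has constant rank $r$. Its defect is $r-1$.

Suppose that it has a lower corner $(W,R)$. Let $A$ be the element of $\calS$ in which all the parameters are zero, and let $g_1,\dots,g_n$ be the coordinate forms on $\F^n$. For every $z\notin W$ we have $Az\notin Sz+R$, so some $g\in R^\bot$ vanishes on $Sz$ but not at $Az$.

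For general $z$, this form must be proportional to $z_rg_r-z_1g_{r+1}$. Hence $g_r,g_{r+1}\in R^\bot$, and therefore $e_1\notin W$. For $1\leq j<r$, a general $z\in\Vect(e_1,\dots,e_j)$ is then outside $W$. It yields a form in $R^\bot$ whose first nonzero coordinate has index $j$. Altogether $\dim R^\bot\geq r+1$, whereas a corner has size at most $r$.

So $\calS$ has no lower corner, and in Theorem \ref{theo:constant}(a) we must take $r'=r=\delta+1$. This completes the proof of Theorem \ref{theo:constant}.

\begin{thebibliography}{99}
\bibitem{Atkinson} M.D. Atkinson, Primitive spaces of matrices of bounded rank II. J. Austral. Math. Soc. (Ser. A) \textbf{34} (1983) 306--315.
\bibitem{AtkinsonLloyd} M.D. Atkinson, S. Lloyd, Primitive spaces of matrices of bounded rank. J. Austral. Math. Soc. (Ser. A) \textbf{30} (1980) 473--482.
\bibitem{EisenbudHarris} D. Eisenbud, J. Harris, Vector spaces of matrices of low rank. Adv. Math. \textbf{70} (1988) 135--155.
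\bibitem{Fasoli} M.A. Fasoli, Classification of nilpotent linear spaces in $M(4;\mathbb C)$. Comm. Algebra \textbf{25} (1997).
\bibitem{Flanders} H. Flanders, On spaces of linear transformations with bounded rank. J. London Math. Soc. \textbf{37} (1962) 10--16.
\bibitem{Gerstenhaber} M. Gerstenhaber, On nilalgebras and linear varieties of nilpotent matrices I. Amer. J. Math. \textbf{80} (1958) 614--622.
\bibitem{MOR} B. Mathes, M. Omladi\v c, H. Radjavi, Linear spaces of nilpotent matrices. Linear Algebra Appl. \textbf{149} (1991) 215--225.
\bibitem{MeshulamRadwan} R. Meshulam, N. Radwan, On linear subspaces of nilpotent elements in a Lie algebra. Linear Algebra Appl. \textbf{279} (1998).
\bibitem{Quinlan} R. Quinlan, Spaces of matrices without non-zero eigenvalues in their field of definition, and a question of Szechtman. Linear Algebra Appl. \textbf{434} (2011).
\bibitem{Rubei} E. Rubei, Affine subspaces of matrices with constant rank. Linear Algebra Appl. \textbf{644} (2022).
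\bibitem{dSPgivenrank} C. de Seguins Pazzis, On the matrices of given rank in a large subspace. Linear Algebra Appl. \textbf{435} (2011) 147--151.
\bibitem{dSPbelow} C. de Seguins Pazzis, Large affine spaces of matrices with rank bounded below. arXiv:1102.4027.
\bibitem{dSPnonsingular} C. de Seguins Pazzis, Large affine spaces of non-singular matrices. Trans. Amer. Math. Soc. \textbf{365} (2013) 2569--2596.
\bibitem{dSPprimitive} C. de Seguins Pazzis, From primitive spaces of bounded rank matrices to a generalized Gerstenhaber theorem. arXiv:1211.5118.
\bibitem{dSPrevisited} C. de Seguins Pazzis, Large spaces of bounded rank matrices revisited. Linear Algebra Appl. \textbf{504} (2016) 124--189.
\bibitem{dSPstructured} C. de Seguins Pazzis, The structured Gerstenhaber problem (I). arXiv:1804.07938.
\bibitem{dSPconstant} C. de Seguins Pazzis, On affine spaces of rectangular matrices with constant rank. arXiv:2405.02689.
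\bibitem{dSPunits} C. de Seguins Pazzis, Affine subspaces of units in simple algebras. arXiv:2508.06934.
\bibitem{Serezhkin} V.N. Serezhkin, Linear transformations preserving nilpotency (in Russian). Izv. Akad. Nauk BSSR, Ser. Fiz.-Mat. Nauk (1985).
\end{thebibliography}

\end{document}
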